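\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\Pf{{\mathrm{Pf}}}
\def\Est{E_{\mathrm{st}}}
\def\Emod{\widetilde{E}_{\mathrm{st}}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\newcommand{\dvol}{\,d\mathrm{vol}}

\allowdisplaybreaks[3]

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unmodified stringy $E$-functions of Pfaffian double mirrors]{Unmodified stringy $E$-functions of even Pfaffian double mirrors and log Calabi-Yau pairs}
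\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_W$ be a linear section of the variety of bivectors of rank at most $2k$ in even dimension. Han related $X_W$ to the dual section $Y_W$ after modifying the discrepancies in the stringy $E$-function. We show that no modification is needed if $Y_W$ is replaced by the pair $(\PP W,2k\Delta_W)$, where $\Delta_W$ is the Pfaffian hypersurface. This pair is log Calabi-Yau exactly when $X_W$ is Calabi-Yau. Both relations follow from one functional equation in a continuous parameter, which holds for every $W$ and gives a formula for Batyrev's stringy $E$-function of every log terminal section of the expected dimension. We also prove that Han's discrepancies are the only ones that relate $X_W$ to $Y_W$ itself for all generic $W$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Two Calabi-Yau varieties with a common mirror family are called \emph{double mirrors}, and mirror symmetry predicts that their Hodge numbers agree. For singular varieties the prediction has to be stated in terms of Batyrev's \emph{stringy $E$-function} $\Est$ \cite{Batyrev}. This is a function of two variables $u,v$, built from the strata and the discrepancies of a log resolution. We write $q=uv$.

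\smallskip

The best known non-birational double mirrors are the threefolds of R\o dland \cite{Rodland}, which are linear sections of $G(2,7)$ and of its dual Pfaffian variety. Kuznetsov \cite{Kuznetsov} proposed to extend this example to skew forms of any rank on a space of any dimension $n$. For odd $n$, Borisov and Libgober \cite{BL} proved the equality of stringy $E$-functions, and Rennemo and Segal \cite{RS} proved its categorical counterpart. For even $n$, Borisov and Libgober observed that the comparison breaks down, and Han \cite{Han} repaired it by changing the discrepancies. In this paper we keep Batyrev's discrepancies and change the dual space.

\subsection{Pfaffian double mirrors in even dimension}

Let $V$ be a complex vector space of dimension $n=2m\geq4$, let $1\leq k\leq m-1$, and let $W\subseteq\wedge^2V^\vee$ be a subspace of dimension $l\geq1$. Put
\[
X_W=\Pf(2k,V^\vee)\cap\PP W^\perp,\qquad Y_W=\Pf(n-2k,V)\cap\PP W,
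\]
where $\Pf(2k,V^\vee)\subseteq\PP(\wedge^2V)$ and $\Pf(n-2k,V)\subseteq\PP(\wedge^2V^\vee)$ are the loci of rank at most $2k$ and at most $n-2k$. For $a\in\frac12\mathbb Z$ we write
\[
\binom ak_{q^2}=\prod_{i=0}^{k-1}\frac{q^{2a-2i}-1}{q^{2i+2}-1}.
\]
The main theorem of \cite{Han} says that for generic $W$
\begin{equation}\label{eq-han}
q^{(n-1)k}\Emod(Y_W)-q^l\Emod(X_W)=\frac{q^l-q^{(n-1)k}}{q-1}\binom mk_{q^2},
\end{equation}
where $\Emod$ is computed with modified discrepancies. When $X_W$ is singular, this is not a statement about $\Est(X_W)$. Moreover, the canonical classes of $X_W$ and $Y_W$ vanish for different values of $l$.

\smallskip

Let $\Delta_W\subseteq\PP W$ be the zero scheme of the Pfaffian polynomial, which has degree $m$, and let $H$ denote the hyperplane class. Then
\[
K_{X_W}=(l-nk)H,\qquad K_{\PP W}+2k\Delta_W=(nk-l)H.
\]
These classes are opposite, as the canonical classes of the two sections are for odd $n$. This suggests the pair $(\PP W,2k\Delta_W)$ as the partner of $X_W$. The pair is far from log terminal. However, Batyrev's formula for $\Est(\PP W,s\Delta_W)$ defines a rational function of $q^s$, and one can try to evaluate it at $s=2k$. For generic $W$, the log discrepancies on the space of complete skew forms are $j(2j-1-2k)$, and none of them is zero.

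We call $(x,y)\in\PP W^\perp\times\PP W$ a \emph{critical pair} if the composition $y\circ x:V^\vee\to V\to V^\vee$ is zero. The subspace $W$ is generic in the sense of \cite{Han} exactly when it has no critical pairs.

\begin{theorem}[= Theorem \ref{thm-comparison}]\label{intro-comparison}
Assume one of the following.
\begin{itemize}
\item[(a)] No point of $X_W$ belongs to a critical pair.
\item[(b)] We have $l=nk$, the section $X_W$ is log terminal of the expected dimension, and $\dim\ker y\leq 2k$ for every critical pair $(x,y)$ with $x\in X_W$.
\end{itemize}
Then $\Delta_W$ is a divisor, $\Est(\PP W,s\Delta_W)$ has no pole at $s=2k$, and
\[
q^{nk}\binom{-1/2}{k}_{q^2}\Est(\PP W,2k\Delta_W)-q^l\Est(X_W)=\frac{q^l-q^{nk}}{q-1}\binom{(n-1)/2}{k}_{q^2}.
\]
\end{theorem}

In the Calabi-Yau case $l=nk$ this reads
\[
\Est(X_W)=\binom{-1/2}{k}_{q^2}\Est(\PP W,2k\Delta_W).
\]
Condition (a) is weaker than genericity, since it asks for transversality along $X_W$ only. For $k=1$ it says that $X_W$ is smooth of the expected dimension. The condition on kernels in (b) is automatic when $2k=n-2$.

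\subsection{Arbitrary linear sections and a functional equation}

Both \eqref{eq-han} and Theorem \ref{intro-comparison} come from an identity in which $s$ is a free variable and $W$ is arbitrary. For every $r\geq1$ we define a \emph{truncated stringy $E$-function} $E^{(r)}_W(s)$ as an explicit finite sum over the jets of $\PP W$ (Definition \ref{def-truncated}). As power series in $q^s$, these functions converge to $\Est(\PP W,s\Delta_W)$, and for generic $W$ they are all equal to it. We normalize them by
\[
e^{(r)}_W(s)=E^{(r)}_W(s)\prod_{i=1}^m\frac{q^{2i-1-s}-1}{q^{2i-1}-1}.
\]

\begin{theorem}[= Theorem \ref{thm-functional}]\label{intro-functional}
Let $W$ be any subspace and let $s+s'=n-1$. Then
\[
q^{ms}e^{(1)}_W(s)-q^le^{(1)}_{W^\perp}(s')=\frac{q^l-q^{ms}}{q-1},
\]
and for all $r\geq1$
\[
e^{(r+1)}_W(s)-e^{(r)}_W(s)=q^{(r-1)(ms-l)}\bigl(e^{(r+1)}_{W^\perp}(s')-e^{(r)}_{W^\perp}(s')\bigr).
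\]
\end{theorem}

For generic $W$ the second equation is trivial, and the first is equivalent to the relations \eqref{eq-han} for all ranks taken together (Proposition \ref{prop-han}). The second equation accounts exactly for the failure of transversality. Specializing at $s=2k$ gives a formula for every log terminal section.

\begin{theorem}[= Theorem \ref{thm-klt}]\label{intro-klt}
Let $W$ be any subspace for which $X_W$ is log terminal of the expected dimension. Then the series
\[
\mathcal E_W=E^{(1)}_W(2k)+\sum_{r\geq1}q^{r(l-nk)}\bigl(E^{(r+1)}_W(2k)-E^{(r)}_W(2k)\bigr)
\]
converges with respect to degree, and
\[
q^{nk}\binom{-1/2}{k}_{q^2}\mathcal E_W-q^l\Est(X_W)=\frac{q^l-q^{nk}}{q-1}\binom{(n-1)/2}{k}_{q^2}.
\]
In particular, $\Est(X_W)=\binom{-1/2}{k}_{q^2}\lim_{r\to\infty}E_W^{(r)}(2k)$ when $l=nk$.
\end{theorem}

Theorem \ref{intro-comparison} identifies $\mathcal E_W$ with the value of $\Est(\PP W,s\Delta_W)$ at $s=2k$. For $l\neq nk$ this identification can fail without transversality (Example \ref{ex-cone}). For $l=nk$ we do not know whether it remains true without the condition on kernels in (b).

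\subsection{The role of the modified discrepancies}

One might hope for a relation between $\Est(X_W)$ and $\Est(Y_W)$ themselves. For $n\geq6$ no linear relation of this kind holds for all generic $W$, so the dual space has to change. Let $\FF=\bigcup_d\QQ(q^{1/d})$.

\begin{theorem}[= Theorem \ref{thm-rigidity}]
In the resolutions of the two Pfaffian varieties by complete skew forms, replace the discrepancies by arbitrary rational numbers different from $-1$. Let $E_\alpha(X_W)$ and $E_\beta(Y_W)$ be the resulting functions. Suppose that for every generic $W$ there are $a,b\in\FF^\times$ with $aE_\alpha(X_W)+bE_\beta(Y_W)\in\FF$. Then the chosen numbers are the modified discrepancies of \cite{Han}.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. Invariants of pairs beyond the log terminal range, defined as values of motivic zeta functions, are due to Veys \cite{Veys1,Veys2}. Proposition \ref{prop-fourier} is a motivic form of Igusa's $p$-adic zeta function and functional equation for the generic Pfaffian \cite{Igusa}, which belong to Sato's theory of prehomogeneous vector spaces. For zeta functions of generic Pfaffian ideals see also \cite{Doan}. Passing from $W$ to $W^\perp$ by a Fourier transform is the method of the MacWilliams identities; see \cite{DG,FBG} for skew forms over finite fields and \cite{BBGH} for matrices over chain rings. Lemma \ref{lem-limit} adapts an argument of Schepers and Veys \cite[Proposition 2.3]{SV} for hypersurfaces in smooth varieties.
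\end{remark}

\subsection{Organization of the paper}

Section \ref{sec-background} sets up notation and defines the truncated functions. Section \ref{sec-functional} proves the functional equation. In section \ref{sec-klt} we specialize it to compute $\Est(X_W)$, and in section \ref{sec-comparison} we compare the result with the stringy $E$-function of the dual pair. Section \ref{sec-modified} treats the modified discrepancies. The Fourier transform of the Pfaffian is computed in Appendix \ref{appendix-fourier}.

\section{Background on Pfaffian varieties and stringy \texorpdfstring{$E$}{E}-functions of pairs}\label{sec-background}

This section collects the facts about Pfaffian varieties and arc spaces that we need. We write $N=\dim\wedge^2V=m(n-1)$ and $P=\Pf(2k,V^\vee)$, and we denote the Pfaffian polynomial by $\pf$.

\subsection{Pfaffian varieties and critical pairs}\label{subsec-pfaffian}

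The variety $P$ is normal and Gorenstein, its affine cone has dimension $k(2n-2k-1)$, and $K_P=-nkH$; see \cite[\S2.1]{Han}. Let $\mathcal U$ be the tautological subbundle on $G=G(2k,V)$. The bundle of lines $\widetilde P=\PP_G(\wedge^2\mathcal U)$ is a resolution of $P$. Its exceptional divisor $\widetilde\Delta$ is the zero locus of the fiberwise Pfaffian, and is empty for $k=1$. If $\eta$ is the Pl\"ucker class, then $\widetilde\Delta\sim kH-\eta$ and $K_{\widetilde P}=-k(2k-1)H-(n-2k+1)\eta$. Hence
\begin{equation}\label{eq-discrepancy}
K_{\widetilde P/P}=(n-2k+1)\widetilde\Delta,
\end{equation}
and $P$ has canonical singularities.

\smallskip

For a subspace $K\subseteq V$ we have
\begin{equation}\label{eq-coker}
\operatorname{coker}(W\to\wedge^2K^\vee)=(W^\perp\cap\wedge^2K)^\vee.
\end{equation}
The normal space at $y$ to the rank stratum through $y$ is $\wedge^2(\ker y)^\vee$. The condition $y\circ x=0$ is equivalent to $x\in\wedge^2\ker y$, and also to $y\in\wedge^2\ker x$. So $\PP W$ is transverse to the stratum at $y$ if and only if $y$ belongs to no critical pair, and likewise for $\PP W^\perp$. A critical pair satisfies $\rk x+\rk y\leq n$, so $x\in X_W$ or $y\in Y_W$. Thus transversality along $X_W$ and $Y_W$, which is the meaning of \emph{generic} in \cite{Han} and here, is equivalent to the absence of critical pairs.

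We say that $X_W$ is \emph{log terminal of the expected dimension} if this scheme is empty, or is normal and log terminal of pure codimension $l$ in $P$. This holds if no point of $X_W$ belongs to a critical pair. Indeed, $\mathrm{GL}(V)$ is transitive on each stratum. Translating $\PP W^\perp$ by a suitable $l$-dimensional germ in $\mathrm{GL}(V)$ therefore identifies $P$ locally analytically with $X_W\times\CC^l$.

\subsection{Stringy \texorpdfstring{$E$}{E}-functions of pairs}

Let $E(Z)$ be the Hodge-Deligne polynomial of a constructible set $Z$. We put $\deg u=\deg v=\frac12$, so that $E(Z)$ has degree $\dim Z$ and its leading term is a positive multiple of $q^{\dim Z}$. Limits are taken in the completion of $\QQ(u,v)$ in which $f\to0$ means $\deg f\to-\infty$. For a constructible function $\phi$ on $Z$ we write $\sum_{z\in Z}\phi(z)=\sum_aa\,E(\phi^{-1}(a))$.

Let $R=\CC[[t]]$ and $F=\CC((t))$. Suppose that a function $\phi$ on the arcs of a smooth variety $M$ depends only on the arc modulo $t^r$. Then
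\[
\int_M\phi\dvol=q^{-(r-1)\dim M}\sum_{\gamma\in M(R/t^r)}\phi(\gamma).
\]
This is the motivic integral of \cite{Batyrev2,DL}, normalized so that $M$ has volume $E(M)$. Under a proper birational morphism $M'\to M$ of smooth varieties the integrand is multiplied by $q^{-\ord K_{M'/M}}$. If $\sum D_j$ is a simple normal crossing divisor, the arcs with contact orders $(d_j)$ have volume
\begin{equation}\label{eq-snc}
E(D_J^\circ)(q-1)^{|J|}q^{-\sum d_j},
\end{equation}
where $J=\{j:d_j>0\}$ and $D_J^\circ$ is the set of points lying on $D_j$ exactly for $j\in J$.

We treat $T=q^s$ as a variable and integrate power series in $T$ coefficientwise, with $T^\infty=0$. For an effective divisor $D$ on $M$ put
\[
\Est(M,sD)=\int_MT^{\ord D}\dvol=\sum_JE(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{\nu_j-sN_j}-1}.
\]
Here $\sum N_jD_j$ is the pullback of $D$ to a log resolution, and $\sum(\nu_j-1)D_j$ is the relative canonical divisor. This rational function of $T$ is the Hodge zeta function of $D$. When $(M,sD)$ is Kawamata log terminal, its value is Batyrev's invariant of the pair.

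For a vector space $L$ we write $L_R=L\otimes R$ and $L_{F/R}=L\otimes F/R$, and $dy$ denotes the invariant measure of total mass $1$ on $L_R$. A vector $y\in L_R$ is \emph{primitive} if $y(0)\neq0$. We have
\begin{equation}\label{eq-cone}
\int_{\PP L}\phi\dvol=\frac{q^{\dim L}}{q-1}\int_{y\text{ primitive}}\phi(y)\,dy.
\end{equation}

\subsection{Exponential sums}

We use the Grothendieck ring of varieties with exponentials, in the form given in \cite[\S1.1]{CLL}. It is generated by classes $[Z,f]$ with $f:Z\to\mathbb A^1$. For a function $f$ with values in $F/R$, the symbol $\sum_{z\in Z}\psi(f(z))$ denotes $[Z,\operatorname{res}f]$, where $\operatorname{res}$ is the coefficient of $t^{-1}$. We need three facts.
\begin{itemize}
\item The class of an affine space with a nonconstant affine function is zero \cite[Lemma 1.1.11]{CLL}.
\item An identity in a family holds as soon as it holds over the residue field of every point of the base \cite[Lemma 1.1.8]{CLL}.
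\item The rule $[Z,f]\mapsto E(f^{-1}(0))-E(f^{-1}(1))$ is an additive extension of $E$ which commutes with multiplication by classes of varieties; see the proof of \cite[Lemma 1.1.3]{CLL}. Its value has degree at most $\dim Z$.
\end{itemize}
Every fiberwise computation below is valid over any extension field of $\CC$, with $q$ read as the class of $\mathbb A^1$. We may therefore sum such computations in families and apply $E$ at the end.

\subsection{Truncated stringy \texorpdfstring{$E$}{E}-functions}

In a suitable basis, a skew form $y$ on $V_R$ is a direct sum of $m$ blocks $t^{\lambda_i}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $0\leq\lambda_i\leq\infty$. The number $j_r(y)=\#\{i:\lambda_i\geq r\}$ depends only on $y$ modulo $t^r$, and $\ord\pf y=\sum_{r\geq1}j_r(y)$. Put
\[
Z_j(T)=\prod_{i=1}^j\frac{1-q^{1-2i}}{1-q^{1-2i}T},\qquad w_r(y;T)=T^{j_1(y)+\dots+j_r(y)}Z_{j_r(y)}(T).
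\]
In particular $w_0=Z_m$. The function $Z_j(T)$ is the integral of $T^{\ord\pf}$ over all skew matrices of size $2j$ over $R$. This is the case $x=0$ of Proposition \ref{prop-fourier}, whose proof does not use the next lemma.

\begin{lemma}\label{lem-average}
Let $y$ be a skew form on $V_R$ and let $r\geq1$.
\begin{enumerate}
\item We have $w_r(y;T)=\int T^{\ord\pf(y+t^rz)}dz$, where $z$ runs over $(\wedge^2V^\vee)_R$.
\item There are a subspace $K\subseteq\ker y(0)$ of dimension $2j_r(y)$ and a form $\omega\in\wedge^2K^\vee$ such that $2j_{r+1}(y+t^rz)=\dim\ker(\omega+z|_K)$ for all $z\in\wedge^2V^\vee$.
\item If $W\to\wedge^2K^\vee$ is surjective, then $q^{-l}\sum_{z\in W}w_{r+1}(y+t^rz;T)=w_r(y;T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=A\oplus t^rB$, where $A$ collects the blocks with $\lambda_i<r$. Let $K$ be the reduction modulo $t$ of the second summand, and write $z=\left(\begin{smallmatrix}a&b\\-b^{\mathsf T}&c\end{smallmatrix}\right)$ accordingly. Since $t^{r-1}A^{-1}$ has entries in $R$, the matrix $A'=A+t^ra$ has the same elementary divisors as $A$. Moreover $y+t^rz$ is equivalent over $R$ to
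\[
A'\oplus t^r\bigl(B+c+t^rb^{\mathsf T}A'^{-1}b\bigr),\qquad\text{and}\qquad t^rb^{\mathsf T}A'^{-1}b\equiv0\pmod t.
\]
Integrating over $c$ first gives (1). Reducing the bracket modulo $t$ gives (2), with $\omega=B(0)$. By (2), $w_{r+1}(y+t^rz;T)$ depends only on $z|_K$. So under the hypothesis of (3) its average over $W$ equals its average over $\wedge^2V^\vee$, which is $w_r(y;T)$ by (1).
\end{proof}

\begin{definition}\label{def-truncated}
For any subspace $W$ and $r\geq1$, the \emph{truncated stringy $E$-function} and its normalization are
\[
E_W^{(r)}(s)=\int_{\PP W}w_r(y;T)\dvol,\qquad e_W^{(r)}(s)=\frac{E^{(r)}_W(s)}{T^mZ_m(T)}.
\]
The same definitions apply to $W^\perp\subseteq\wedge^2V$.
\end{definition}

The function $E_W^{(r)}(s)$ is a finite sum, and it can have poles only at odd values of $s$. Its normalization is a Laurent polynomial in $T$. Since $w_r\equiv T^{\ord\pf}$ modulo $T^r$, we have
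\begin{equation}\label{eq-congruence}
E_W^{(r)}(s)\equiv\Est(\PP W,s\Delta_W)\pmod{T^r},
\end{equation}
where the right side is read as $0$ if $\pf$ vanishes on $W$. For generic $W$, Lemma \ref{lem-average}(3) shows that $E_W^{(r)}(s)$ does not depend on $r$. It is then equal to $\Est(\PP W,s\Delta_W)$.

\section{A functional equation for Pfaffian hypersurfaces}\label{sec-functional}

In this section we compare the truncated functions of $W$ and $W^\perp$.

\begin{theorem}\label{thm-functional}
Let $W\subseteq\wedge^2V^\vee$ be any subspace of dimension $l$, and let $s+s'=n-1$. Then
\begin{equation}\label{eq-first}
q^{ms}e^{(1)}_W(s)-q^le^{(1)}_{W^\perp}(s')=\frac{q^l-q^{ms}}{q-1},
\end{equation}
and for all $r\geq1$
\begin{equation}\label{eq-higher}
e^{(r+1)}_W(s)-e^{(r)}_W(s)=q^{(r-1)(ms-l)}\bigl(e^{(r+1)}_{W^\perp}(s')-e^{(r)}_{W^\perp}(s')\bigr).
\end{equation}
\end{theorem}

The point is that the Fourier transform exchanges the weights $w_r$ for $s$ and for $s'$. In a suitable basis of $V_R$, an element $x\in(\wedge^2V)_{F/R}$ has the form
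\begin{equation}\label{eq-normal}
x=\sum_{i=1}^ht^{-\mu_i}v_{2i-1}\wedge v_{2i},\qquad\mu_1\geq\dots\geq\mu_h\geq1.
\end{equation}
The partition $\mu=\mu(x)$ is determined by the image of $x:V_R^\vee\to V_{F/R}$, and we call it the \emph{type} of $x$. We put $\mu_i=0$ for $i>h$, write $|\mu|=\sum\mu_i$, and define a polynomial in $T$ by
\[
g(x;T)=(q^{1-n}T)^{|\mu|}\prod_{i=0}^{h-1}\frac{1-q^{2i}T^{-1}}{1-q^{2i+1-n}}.
\]

\begin{proposition}\label{prop-fourier}
For every $x\in(\wedge^2V)_{F/R}$ we have
\[
\int_{(\wedge^2V^\vee)_R}T^{\ord\pf y}\,\psi(\langle x,y\rangle)\,dy=Z_m(T)\,g(x;T).
\]
\end{proposition}

The proof is given in Appendix \ref{appendix-fourier}.

\begin{proof}[Proof of Theorem \ref{thm-functional}]
The sum of $\psi(\langle x,y\rangle)$ over all $x$ with $\mu_1\leq r$ is $q^{rN}$ if $y\equiv0$ modulo $t^r$, and is zero otherwise. Hence Proposition \ref{prop-fourier} and Lemma \ref{lem-average}(1) give
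\begin{equation}\label{eq-inversion}
\frac{w_r(y;T)}{Z_m(T)}=\sum_{\mu_1(x)\leq r}g(x;T)\,\psi(\langle x,y\rangle).
\end{equation}
Put $S=q^{s'}=q^{n-1}/T$. If $x=t^{-r}\xi$ with $\xi\in(\wedge^2V)_R$, then $h=m-j_r(\xi)$ and $|\mu|=mr-j_1(\xi)-\dots-j_r(\xi)$. The product in the definition of $g$ equals $Z_{m-h}(S)/Z_m(S)$. Therefore
\begin{equation}\label{eq-selfdual}
g(t^{-r}\xi;T)=S^{-mr}\,\frac{w_r(\xi;S)}{Z_m(S)}.
\end{equation}

For $r\geq0$ let
\[
A_r=\int_{W_R}\frac{w_r(y;T)}{Z_m(T)}\,dy,\qquad A'_r=\int_{W^\perp_R}\frac{w_r(\xi;S)}{Z_m(S)}\,d\xi,
\]
so that $A_0=A_0'=1$. Put $\theta=T^mq^{-l}=S^{-m}q^{N-l}$. The integral of $\psi(\langle x,y\rangle)$ over $W_R$ is $1$ if $x\in W^\perp_{F/R}$, and is zero otherwise. So \eqref{eq-inversion} and \eqref{eq-selfdual} imply
\begin{equation}\label{eq-poisson}
A_r=\sum_{x\in W^\perp_{F/R},\ \mu_1\leq r}g(x;T)=\theta^rA'_r.
\end{equation}

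Now split $W_R$ into the primitive vectors and $tW_R$. By \eqref{eq-cone} and the identity $w_r(ty;T)=T^mw_{r-1}(y;T)$, we have $A_r=\theta\bigl((q-1)e_W^{(r)}(s)+A_{r-1}\bigr)$. The same holds for $W^\perp$ with $\theta^{-1}$ in place of $\theta$. Together with \eqref{eq-poisson} this gives
\begin{align}
(q-1)\,e_W^{(r)}(s)&=\theta^{-1}A_r-A_{r-1},\label{eq-eW}\\
(q-1)\,e_{W^\perp}^{(r)}(s')&=\theta^{1-r}(A_r-A_{r-1})=\theta^{1-r}\sum_{x\in W^\perp_{F/R},\ \mu_1=r}g(x;T).\label{eq-eWperp}
\end{align}
Eliminating $A_1$ from the case $r=1$ yields \eqref{eq-first}. Both sides of \eqref{eq-higher} are equal to $\bigl(A_{r+1}-(1+\theta)A_r+\theta A_{r-1}\bigr)/\bigl((q-1)\theta\bigr)$.
\end{proof}

\begin{example}
Take $s=l/m$, so that $s'=(N-l)/m$. For generic $W$ with $l<N$, the pairs $(\PP W,s\Delta_W)$ and $(\PP W^\perp,s'\Delta_{W^\perp})$ both have trivial log canonical class. By \eqref{eq-first} their normalized stringy $E$-functions are equal. Thus every value of $l$ produces two log Calabi-Yau pairs with the same normalized invariant.
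\end{example}

\section{Stringy \texorpdfstring{$E$}{E}-functions of log terminal linear sections}\label{sec-klt}

We now put $s=2k$. The polynomial $g(x;T)$ vanishes at $T=q^{2k}$ exactly when $h>k$. So only the jets of rank at most $2k$ survive in \eqref{eq-eWperp}, and we show that their weights are those of Batyrev's measure on $P$.

\begin{theorem}\label{thm-klt}
Suppose that $X_W$ is log terminal of the expected dimension. Then
\[
\mathcal E_W=E^{(1)}_W(2k)+\sum_{r\geq1}q^{r(l-nk)}\bigl(E^{(r+1)}_W(2k)-E^{(r)}_W(2k)\bigr)
\]
converges, and
\[
q^{nk}\binom{-1/2}{k}_{q^2}\mathcal E_W-q^l\Est(X_W)=\frac{q^l-q^{nk}}{q-1}\binom{(n-1)/2}{k}_{q^2}.
\]
\end{theorem}

Let $\mathcal J$ be the ideal sheaf of $X_W$ in $P$. We use the following integral over the arcs of $\widetilde P$:
\[
I_r=q^{l(r-1)}\int_{\ord\mathcal J\geq r}q^{-\ord K_{\widetilde P/P}}\dvol.
\]

\begin{lemma}\label{lem-measure}
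For every $W$ and every $r\geq1$,
\[
I_r=\binom{(n-1)/2}{k}_{q^2}\frac{q^{(l-nk)(r-1)}}{q-1}\sum_{x\in W^\perp_{F/R},\ \mu_1=r}g(x;q^{2k}).
\]
The equality remains true if both sides are restricted to a constructible subset of $\PP W^\perp(R/t^r)$, where $x=t^{-r}\xi$ lies over the class of $\xi$.
\end{lemma}

\begin{proof}
Put $\sigma=q^{-(n-2k+1)}$ and $N_k=k(2k-1)$, so that $q^{-N_k}\sigma^k=q^{-nk}$. By \eqref{eq-discrepancy} and \eqref{eq-cone},
\[
I_r=\frac{q^{l(r-1)+N_k}}{q-1}\int_G\Bigl(\int\sigma^{\ord\pf\xi}\,d\xi\Bigr)\dvol.
\]
Here an arc of $G$ is a direct summand $U\subseteq V_R$ of rank $2k$, and the Pfaffian is taken on $U$. The inner integral runs over the primitive $\xi\in\wedge^2U$ such that $x=t^{-r}\xi$ lies in $W^\perp_{F/R}$.

Fix $x$ as in \eqref{eq-normal}, with $\mu_1=r$. It lies in $\wedge^2U\otimes_R F/R$ if and only if $v_{2i-1},v_{2i}\in U+t^{\mu_i}V_R$ for all $i\leq h$. This is impossible if $h>k$. If $h\leq k$, the reduction of $U$ moves in a Grassmannian $G(2k-2h,n-2h)$, and each of $v_{2i-1},v_{2i}$ imposes $(\mu_i-1)(n-2k)$ further linear conditions. So these $U$ have volume
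\[
\binom{n-2h}{2k-2h}_q\,q^{-2(n-2k)(|\mu|-h)}.
\]
For each such $U$, Lemma \ref{lem-average}(1) shows that the integral over the $\xi$ lying above $x$ is $q^{-rN_k}\sigma^{kr-|\mu|}Z_{k-h}(\sigma)$. The contribution of $x$ to $I_r$ is therefore
\[
\frac{q^{(l-nk)(r-1)}}{q-1}\,q^{(2k+1-n)|\mu|}\,\kappa_h,\qquad \kappa_h=\sigma^kq^{2h(n-2k)}\binom{n-2h}{2k-2h}_qZ_{k-h}(\sigma).
\]
Finally,
\[
\kappa_0=\binom n{2k}_q\,\prod_{i=1}^k\frac{q^{2i-1}-1}{q^{n-2k+2i}-1}=\binom{(n-1)/2}{k}_{q^2},
\]
and for $h<k$
\[
\frac{\kappa_{h+1}}{\kappa_h}=\frac{(1-q^{2h-2k})(1-q^{2h+1-2k})}{(1-q^{2h-n})(1-q^{2h+1-n})}\cdot\frac{1-q^{2h-n}}{1-q^{2h+1-2k}}=\frac{1-q^{2h-2k}}{1-q^{2h+1-n}}.
\]
Thus $q^{(2k+1-n)|\mu|}\kappa_h=\kappa_0\,g(x;q^{2k})$.
\end{proof}

\begin{lemma}\label{lem-limit}
Suppose that $X_W$ is log terminal of the expected dimension. Then $I_r\to\Est(X_W)$. Moreover, let $\mathcal N$ be an ideal sheaf on $P$ whose zero locus is a nowhere dense subset of $X_W$. Then the contribution to $I_r$ of the arcs with $\ord\mathcal N\geq r/2$ tends to $0$.
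\end{lemma}

\begin{proof}
We may assume that $X_W$ is not empty. Let $B$ be the blow-up of $P$ along $X_W$. The $l$ linear equations of $X_W$ form a regular sequence, so the exceptional divisor is $\Theta=X_W\times\PP^{l-1}$. Since $\Theta$ is a normal Cartier divisor with normal complement, $B$ is normal. Both $X_W$ and $P$ are smooth at the generic points of $X_W$, so $K_{B/P}=(l-1)\Theta$.

Inversion of adjunction \cite[Theorem 5.50]{KM} says that $(B,\Theta)$ is purely log terminal near $\Theta$ if and only if $\Theta$ is log terminal. As $P$ is canonical, $(B,\Theta)$ is purely log terminal everywhere. Choose a log resolution $f:B'\to B$ of this pair and of $\mathcal N$ which dominates $\widetilde P$. Let $D_0$ be the strict transform of $\Theta$, and let $D_1,D_2,\dots$ be the exceptional divisors. Then
\[
K_{B'}+D_0=f^*(K_B+\Theta)+\sum_{i\geq1}(a_i-1)D_i,\qquad f^*\Theta=D_0+\sum_{i\geq1}b_iD_i,
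\]
with all $a_i>0$. Consequently $K_{B'/P}=lf^*\Theta-D_0+\sum_{i\geq1}(a_i-1)D_i$.

An arc with contact orders $(d_i)_{i\geq0}$ has $\ord\mathcal J=p$, where $p=d_0+\sum_{i\geq1}b_id_i$. By the change of variables formula and \eqref{eq-snc},
\[
I_r=\sum_{(d_i):\ p\geq r}E(D_J^\circ)(q-1)^{|J|}\,q^{-l(p-r+1)}\,q^{-\sum_{i\geq1}a_id_i},\qquad J=\{i:d_i>0\}.
\]
Each term has degree at most $\dim P-\sum_{i\geq1}a_id_i$, uniformly in $r$. So we may pass to the limit with $(d_i)_{i\geq1}$ fixed. For large $r$ the condition $p\geq r$ forces $d_0>0$, and the sum over $d_0$ produces the factor $(q-1)/(q^l-1)$. Hence
\[
\lim_{r\to\infty}I_r=\frac{q-1}{q^l-1}\sum_{J\ni0}E(D_J^\circ)\prod_{i\in J\setminus\{0\}}\frac{q-1}{q^{a_i}-1}=\frac{q-1}{q^l-1}\Est(\Theta)=\Est(X_W),
\]
where the second equality is adjunction to $D_0$.

The pullback of $\mathcal N$ is supported on $\bigcup_{i\geq1}D_i$. So $\ord\mathcal N\geq r/2$ forces $\sum_{i\geq1}a_id_i\to\infty$, which proves the last statement.
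\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-klt}]
Multiply \eqref{eq-higher} by $q^{ms+r(l-ms)}$, sum over $1\leq r<\rho$, and add \eqref{eq-first}. At $s=2k$ this gives
\begin{multline*}
q^{nk}\Bigl(e_W^{(1)}(2k)+\sum_{r=1}^{\rho-1}q^{r(l-nk)}\bigl(e_W^{(r+1)}(2k)-e_W^{(r)}(2k)\bigr)\Bigr)\\
-q^le^{(\rho)}_{W^\perp}(n-1-2k)=\frac{q^l-q^{nk}}{q-1}.
\end{multline*}
We multiply this by $\binom{(n-1)/2}{k}_{q^2}$. By \eqref{eq-eWperp} and Lemma \ref{lem-measure}, the last term on the left becomes $-q^lI_\rho$. At $T=q^{2k}$ the normalizing factor telescopes:
\[
T^mZ_m(T)=\prod_{i=1}^m\frac{q^{2i-1}-1}{q^{2i-1-2k}-1}=\binom{(n-1)/2}{k}_{q^2}\Big/\binom{-1/2}{k}_{q^2}.
\]
So each $e_W^{(r)}(2k)$ becomes $\binom{-1/2}{k}_{q^2}E_W^{(r)}(2k)$. Now let $\rho\to\infty$ and apply Lemma \ref{lem-limit}.
\end{proof}

\section{Comparison with the stringy \texorpdfstring{$E$}{E}-function of the dual pair}\label{sec-comparison}

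Let $\Sigma\subseteq\PP W$ be the closed set of forms $y$ that belong to a critical pair $(x,y)$ with $x\in X_W$.

\begin{theorem}\label{thm-comparison}
Assume one of the following.
\begin{itemize}
\item[(a)] The set $\Sigma$ is empty.
\item[(b)] We have $l=nk$, the section $X_W$ is log terminal of the expected dimension, and $\dim\ker y\leq2k$ for all $y\in\Sigma$.
\end{itemize}
Then $\Delta_W$ is a divisor, $\Est(\PP W,s\Delta_W)$ has no pole at $s=2k$, and
\[
q^{nk}\binom{-1/2}{k}_{q^2}\Est(\PP W,2k\Delta_W)-q^l\Est(X_W)=\frac{q^l-q^{nk}}{q-1}\binom{(n-1)/2}{k}_{q^2}.
\]
\end{theorem}

We have to interchange the limit $r\to\infty$ with the substitution $T=q^{2k}$. The power series $\Est(\PP W,s\Delta_W)$ diverges at this point as soon as $\Delta_W\neq\emptyset$. We will show that it converges there after division by $Z_m(T)$.

For a polynomial $f=\sum f_iT^i$ over $\QQ(u,v)$, put $\|f\|=\max_i(\deg f_i+2ki)$. For a constructible set $\Omega\subseteq\PP W$, define the polynomial
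\[
\delta_r(\Omega)=\int_{y(0)\in\Omega}\frac{w_{r+1}(y;T)-w_r(y;T)}{Z_m(T)}\dvol.
\]
The letter $C$ denotes constants that do not depend on $r$.

\begin{lemma}\label{lem-noncritical}
For every $W$ we have $\|\delta_r(\PP W\setminus\Sigma)\|\leq C-kr$.
\end{lemma}

\begin{proof}
We work with primitive $y\in W_R$, by \eqref{eq-cone}. Suppose that $y(0)\notin\Sigma$, and let $K\subseteq\ker y(0)$ have dimension $2j$. Then $W^\perp\cap\wedge^2K$ contains no nonzero bivector of rank at most $2k$. By \eqref{eq-coker}, the map $W\to\wedge^2K^\vee$ is surjective if $j\leq k$. If $j>k$, its rank is at least the dimension of the cone of bivectors of rank at most $2k$ in $\wedge^2K$, so
\begin{equation}\label{eq-rank}
\rk(W\to\wedge^2K^\vee)\geq k(4j-2k-1)\geq2kj+k.
\end{equation}

By Lemma \ref{lem-average}(3), the arcs with $j_r\leq k$ contribute zero to $\delta_r$. It remains to consider the arcs with prescribed $j_1\geq\dots\geq j_r>k$. Fix $y$ modulo $t^{i-1}$, where $2\leq i\leq r$. By Lemma \ref{lem-average}(2), the next coefficient $z\in W$ must be such that a form $\omega+z|_K$ has a kernel $K'$ of dimension $2j_i$. The tangent space at $z$ to the set of such coefficients lies in the kernel of $W\to\wedge^2K'^\vee$. By \eqref{eq-rank}, this set has codimension at least $2kj_i+k$ in $W$.

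Our arcs therefore have volume of degree at most $C-\sum_{i=2}^r(2kj_i+k)$. The integrand takes finitely many values on them, and each has norm at most $C+2k\sum_{i=2}^rj_i$. Adding the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem-critical}
Under hypothesis (b) we have $\|\delta_r(\Sigma)\|\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq-cone} and \eqref{eq-inversion},
\[
\delta_r(\Sigma)=\frac{q^l}{q-1}\sum_{\mu_1(x)=r+1}g(x;T)\int_{y(0)\in\Sigma}\psi(\langle x,y\rangle)\,dy,
\]
where $y$ runs over primitive vectors of $W_R$. Write $x=t^{-r-1}\xi$. We discard in turn three sets of $x$ that contribute zero.

\smallskip

\textbf{Step 1.} Consider a type with $\mu_{k+1}\geq2$. Let $L\subseteq V$ be spanned by the reductions of the vectors $v_{2i-1},v_{2i}$ in \eqref{eq-normal} with $\mu_i\geq2$. It has dimension greater than $2k$. It depends only on $tx$, since $t^{-1}L$ is the socle of the image of $tx$. Adding $t^{-1}v_{2i-1}\wedge v$ to $x$ amounts to replacing $v_{2i}$ by $v_{2i}+t^{\mu_i-1}v$, and similarly for $t^{-1}v_{2i}\wedge v$. So translation by $t^{-1}(L\wedge V)$ preserves the type, as well as $tx$. Since $\dim\ker y(0)\leq2k$, the form $y(0)$ does not vanish on $L\wedge V$. The sum over each coset is therefore zero, and we may assume $\mu_{k+1}\leq1$.

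\smallskip

\textbf{Step 2.} Put $\rho=\lfloor r/2\rfloor+1$. As $t^{2\rho}x=0$, an element $1+t^\rho a$ with $a\in\End(V)_R$ acts by $x\mapsto x+a\cdot t^\rho x$, where $a$ acts as a derivation. This action preserves the type and $t^\rho x$, and its orbits are affine spaces. We have $\langle a\cdot x,y\rangle=\pm\operatorname{tr}(a\circ x\circ y)$. So the sum over an orbit is zero unless $y\circ\xi\equiv0$ modulo $t^{\lceil r/2\rceil}$. Since $y$ is primitive, we may assume that all $l\times l$ minors of the map
\begin{equation}\label{eq-minors}
W\to\End(V^\vee),\qquad z\mapsto z\circ\xi,
\end{equation}
vanish modulo $t^{\lceil r/2\rceil}$. This condition depends only on $t^\rho x$, so it is constant on orbits.

\smallskip

\textbf{Step 3.} Integrating over $y$ with $y(0)$ fixed gives zero unless $tx\in W^\perp_{F/R}$.

\smallskip

Let $\mathcal N$ be the ideal sheaf on $P$ generated by $\mathcal J$ and the $l\times l$ minors of \eqref{eq-minors}. Its zeros are the points of $X_W$ that belong to a critical pair. They are nowhere dense in $X_W$, because the intersection is transverse at the smooth points of $X_W$.

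For each remaining $x$, the element $x'=tx=t^{-r}\xi$ lies in $W^\perp_{F/R}$ and satisfies
\[
\mu_1(x')=r,\qquad \mu_{k+1}(x')=0,\qquad\ord_\xi\mathcal N\geq r/2.
\]
Let $\mathcal B_r$ be the set of all $x'\in W^\perp_{F/R}$ with these properties. The fibers of $x\mapsto x'$ have dimension $N$, and
\[
\|g(x;T)\|\leq C+(2k+1-n)|\mu(x')|=C+\deg g(x';q^{2k}).
\]
We bound each remaining exponential sum by the dimension of its domain. The values $g(x';q^{2k})$ have leading coefficient $1$, so their sum has no cancellation in top degree. Hence
\[
\|\delta_r(\Sigma)\|\leq C+\deg\sum_{x'\in\mathcal B_r}g(x';q^{2k}).
\]
Since $l=nk$, Lemma \ref{lem-measure} shows that the last sum is a fixed multiple of the contribution to $I_r$ of the arcs with $\ord\mathcal N\geq r/2$. It tends to $0$ by Lemma \ref{lem-limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
In both cases $X_W$ is log terminal of the expected dimension (see \S\ref{subsec-pfaffian}), so Theorem \ref{thm-klt} applies. We claim that
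\begin{equation}\label{eq-limit}
\mathcal E_W=\lim_{r\to\infty}E_W^{(r)}(2k).
\end{equation}
In case (b) this holds because $l=nk$. In case (a), consider $e^{(r+1)}_{W^\perp}-e^{(r)}_{W^\perp}$ at $s'=n-1-2k$. The arcs $\xi$ centered on $X_W$ contribute zero by Lemma \ref{lem-average}(3), applied to $W^\perp$. The other arcs have $m-j_i(\xi)>k$ for all $i\geq1$, so their normalized weights vanish by \eqref{eq-selfdual}. By \eqref{eq-higher}, $E_W^{(r)}(2k)$ is independent of $r$, which gives \eqref{eq-limit}.

By Lemmas \ref{lem-noncritical} and \ref{lem-critical}, the polynomials $E_W^{(r)}(s)/Z_m(T)$ form a Cauchy sequence for $\|\cdot\|$. Their limit $\Phi(T)$ is a power series which converges at $T=q^{2k}$. By \eqref{eq-limit} its value there is $\mathcal E_W/Z_m(q^{2k})$. By \eqref{eq-congruence}, $\Phi$ is the expansion of the rational function $\Est(\PP W,s\Delta_W)/Z_m(T)$. Write this function as $f_1/f_2$ in lowest terms. Evaluating $f_2\Phi=f_1$ at $q^{2k}$ shows that $f_2(q^{2k})\neq0$. As $Z_m(q^{2k})$ is finite and nonzero, there is no pole at $s=2k$, and $\Est(\PP W,2k\Delta_W)=\mathcal E_W$.

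It remains to exclude the possibility that $\pf$ vanishes on $W$. In case (a), $W$ would be tangent to the stratum at a general $y\in W$. Then $W$ would restrict to zero on $\ker y\neq0$, and any plane in $\ker y$ would show that $y\in\Sigma$. In case (b) we would get $\Phi=0$, hence $\Est(X_W)=0$. But $\dim P-nk=k(n-2k-1)-1\geq0$, so $X_W$ is not empty and $\Est(X_W)\neq0$.
\end{proof}

\begin{example}
Let $n=6$, $k=1$ and $l=6$, with $W$ generic. Then $X_W$ is a K3 surface and $\Delta_W$ is a smooth cubic fourfold. We have
\[
\Est(\PP^5,2\Delta_W)=E(\PP^5)-(1+q)E(\Delta_W),\qquad\binom{-1/2}{1}_{q^2}=-\frac1{q(1+q)}.
\]
The theorem gives the classical relation $E(\Delta_W)=qE(X_W)+1+q^2+q^4$. It now appears as a proportionality between the invariants of a Calabi-Yau variety and of a log Calabi-Yau pair, with no additive term.
\end{example}

\begin{example}\label{ex-cone}
Let $n=4$, $k=1$ and $l=2$, and let $\PP W$ be a line meeting the Pfaffian quadric in one double point. Then $X_W$ is a quadric cone, with $\Est(X_W)=(1+q)^2$. Theorem \ref{thm-klt} gives $\mathcal E_W=-(1+q)$, whereas $\Est(\PP W,2\Delta_W)=q+\frac{q-1}{q^{-3}-1}$. The other conditions in (b) hold here, so the condition $l=nk$ cannot be dropped.
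\end{example}

\section{Relations to the modified stringy \texorpdfstring{$E$}{E}-functions}\label{sec-modified}

In this section $W$ is generic, and we let the rank vary. For $0\leq p\leq m$, let $X_W^p\subseteq\PP W^\perp$ be the locus of rank at most $2p$, and let $Y_W^p\subseteq\PP W$ be the locus of rank at most $n-2p$. By the proof of \cite[Theorem 4.4]{Han}, the modified functions are the weighted sums
\begin{equation}\label{eq-weights}
\Emod(Y^p_W)=\sum_{y\in\PP W}\binom{j(y)}{p}_{q^2},\qquad\Emod(X^p_W)=\sum_{x\in\PP W^\perp}\binom{j(x)}{m-p}_{q^2},
\end{equation}
where $2j$ is the dimension of the kernel.

\begin{proposition}\label{prop-han}
Equation \eqref{eq-first} is equivalent to the relations
\[
q^{(n-1)p}\Emod(Y^p_W)-q^l\Emod(X^p_W)=\frac{q^l-q^{(n-1)p}}{q-1}\binom mp_{q^2},\qquad0\leq p\leq m.
\]
In particular, Theorem \ref{thm-functional} contains \eqref{eq-han}.
\end{proposition}

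\begin{proof}
The $q$-Chu--Vandermonde sum \cite[(1.5.2)]{GR}, in base $q^2$ with parameters $b=q^{-s}$ and $c=q^{1-s}$, reads
\[
T^jZ_j(T)=\sum_{p=0}^jc_p(s)\binom jp_{q^2},\qquad c_p(s)=(-1)^pq^{p^2}\prod_{i=0}^{p-1}\frac{1-q^{2i-s}}{1-q^{2i+1-s}}.
\]
Put
\[
\gamma_p(s)=\frac{c_p(s)}{T^mZ_m(T)}=(-1)^pq^{p^2}\,\frac{\prod_{i=0}^{p-1}(1-q^{2i-s})\prod_{i=p}^{m-1}(1-q^{2i+1-s})}{\prod_{i=0}^{m-1}(1-q^{2i+1})}.
\]
The case $j=m$ gives $\sum_p\gamma_p(s)\binom mp_{q^2}=1$. By \eqref{eq-weights},
\[
e_W^{(1)}(s)=\sum_p\gamma_p(s)\Emod(Y_W^p),\qquad e_{W^\perp}^{(1)}(s')=\sum_p\gamma_{m-p}(s')\Emod(X_W^p).
\]
Replacing $i$ by $m-1-i$ in the products shows that $q^{ms}\gamma_p(s)=q^{(n-1)p}\gamma_{m-p}(s')$. So \eqref{eq-first} is the linear combination of the stated relations with coefficients $\gamma_{m-p}(s')$. These coefficients are linearly independent over $\QQ(u,v)$, because $c_p$ has a pole at $s=2p-1$ and $c_0,\dots,c_{p-1}$ do not.
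\end{proof}

The space of complete skew forms resolving $\Pf(2k,V^\vee)$ has one exceptional divisor over the locus of rank at most $2i$, for each $1\leq i<k$. Its discrepancy is $(n-2i)(k-i)-1$, and its modified discrepancy is $(n-2i-1)(k-i)-1$; see \cite[Theorem 3.5, Definition 4.2]{Han}. Given rational numbers $\alpha_i\neq-1$, let $E_\alpha(X_W)$ be given by Batyrev's formula with $\alpha_i$ in place of the discrepancies. Define $E_\beta(Y_W)$ in the same way, and recall that $\FF=\bigcup_d\QQ(q^{1/d})$.

\begin{theorem}\label{thm-rigidity}
Suppose that for every generic $W$ there are $a,b\in\FF^\times$ with $aE_\alpha(X_W)+bE_\beta(Y_W)\in\FF$. Then $\alpha$ and $\beta$ are the modified discrepancies.
\end{theorem}

\begin{proof}
The resolution is Zariski locally trivial over each stratum, and its fibers are spaces of complete skew forms \cite[Proposition 3.4]{Han}. So $E_\alpha(X_W)$ is a sum over $X_W$ in which a point of rank $2i$ has a weight $\omega_i\in\FF$. Here $\omega_k=1$, and for $i<k$
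\begin{equation}\label{eq-omega}
\omega_i=\frac{q-1}{q^{\alpha_i+1}-1}\,f_i,
\end{equation}
where $f_i$ depends only on $\alpha_{i+1},\dots,\alpha_{k-1}$. The weights in \eqref{eq-weights} form a unitriangular matrix. Hence
\[
E_\alpha(X_W)=\Emod(X_W^k)+\sum_{p=1}^{k-1}a_p\Emod(X_W^p),
\]
with $a_p\in\FF$ independent of $W$.

Suppose that some $a_p$ is nonzero, and take the smallest such $p$. Choose a generic $W$ of dimension $l=p(2p-1)+2$. Then $Y_W^p$ is a smooth curve, and $Y_W^{p'}$ is empty for $p'>p$. The canonical class of the curve is
\[
\bigl(N-l-n(m-p)\bigr)H=\bigl((2p-1)(m-p)-2\bigr)H.
\]
Since $m-p\geq2$, the curve has positive genus, and so $E(Y_W^p)\notin\FF$. Proposition \ref{prop-han} now gives
\[
E_\alpha(X_W)\equiv a_p\,q^{(n-1)p-l}E(Y^p_W)\not\equiv0\pmod\FF.
\]
On the other hand $Y_W=Y_W^k$ is empty. This contradicts the hypothesis.

Thus all $a_p$ vanish, and the $\omega_i$ are the modified weights, which are nonzero. By \eqref{eq-omega} and descending induction on $i$, each $\alpha_i$ is the modified discrepancy. Exchanging $(V,k,W)$ with $(V^\vee,m-k,W^\perp)$ gives the statement for $\beta$.
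\end{proof}

\begin{example}
For $n=6$, $k=2$ and $l=3$, the section $Y_W$ is empty. Nevertheless $\Est(X_W)$ involves the Hodge numbers of an elliptic curve. This curve is the plane cubic $\Delta_W$.
\end{example}

\appendix

\section{The Fourier transform of the Pfaffian}\label{appendix-fourier}

\begin{proof}[Proof of Proposition \ref{prop-fourier}]
The integral depends only on the type $\mu$ of $x$, and we denote it by $\mathcal F_m(\mu)$. We argue by induction on $m$, starting from $\mathcal F_0=1$. Choose a basis of $V_R$ in which
\[
x=x'+t^{-\mu_m}v_{n-1}\wedge v_n,\qquad x'=\sum_{i=1}^{m-1}t^{-\mu_i}v_{2i-1}\wedge v_{2i}.
\]
Let $\mu'=(\mu_1,\dots,\mu_{m-1})$, and let $V'$ be the $R$-span of $v_1,\dots,v_{n-1}$. A form $y$ is given by its restriction $y'$ to $V'$ and by the covector $y(-,v_n)$ on $V'$. Write this covector as $t^ab$ with $b$ primitive. Then $L=\ker b$ is a direct summand of rank $n-2$, and
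\[
\ord\pf y=a+\ord\pf(y'|_L),\qquad\langle x,y\rangle=\langle x',y'\rangle+t^{a-\mu_m}b(v_{n-1}).
\]

We first integrate over $y'$. The forms with a given restriction to $L$ make up a coset of $b\wedge V'^\vee$. So the integral vanishes unless the contraction of $x'$ with $b$ is zero, that is, unless
\begin{equation}\label{eq-conditions}
b(v_{2i-1}),\ b(v_{2i})\in t^{\mu_i}R\qquad(1\leq i\leq m-1).
\end{equation}
In that case $x'$ is an element of type $\mu'$ in $\wedge^2L\otimes_R F/R$, and the integral over $y'$ is $\mathcal F_{m-1}(\mu')$. With $\tau=q^{1-n}T$ we obtain
\[
\mathcal F_m(\mu)=\mathcal F_{m-1}(\mu')\cdot\Pi,\qquad\Pi=\sum_{a\geq0}\tau^a\int\psi\bigl(t^{a-\mu_m}b(v_{n-1})\bigr)\,db,
\]
where $b$ runs over the primitive covectors satisfying \eqref{eq-conditions}.

\smallskip

\textbf{The case $h<m$.} Here $\mu_m=0$, so the exponential is trivial. Primitivity means that one of the $n-1-2h$ unconstrained coordinates of $b$ is a unit. Hence
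\[
\Pi=q^{-2|\mu|}\,\frac{1-q^{2h+1-n}}{1-\tau}.
\]

\textbf{The case $h=m$.} Now primitivity means that $b(v_{n-1})$ is a unit. The integral of $\psi(t^{a-\mu_m}c)$ over the units $c$ equals $1-q^{-1}$ for $a\geq\mu_m$, equals $-q^{-1}$ for $a=\mu_m-1$, and vanishes for smaller $a$. Hence
\[
\Pi=q^{-2|\mu'|}\tau^{\mu_m}\Bigl(\frac{1-q^{-1}}{1-\tau}-\frac1{q\tau}\Bigr)=q^{-2|\mu'|}\tau^{\mu_m}\,\frac{1-q^{n-2}T^{-1}}{1-\tau}.
\]

\smallskip

In both cases the induction hypothesis gives
\[
\mathcal F_m(\mu)=(q^{1-n}T)^{|\mu|}\,\frac{\prod_{i=0}^{h-1}(1-q^{2i}T^{-1})\prod_{i=1}^{m-h}(1-q^{1-2i})}{\prod_{i=1}^m(1-q^{1-2i}T)},
\]
and this is $Z_m(T)\,g(x;T)$.
\end{proof}

\end{document}
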